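\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\La}{\Lambda}
\newcommand{\Lan}{{\Lambda_n}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Ps}{\mathscr{P}^{\mathrm{s}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Stat}{\mathtt{Stat}}
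\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{\LARGE Langevin dynamics of lattice spins as the gradient flow
of the infinite-volume free energy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herry and Lebl\'e showed that, for lattice spins in a compact manifold with
summable pair interactions, the law of the Langevin dynamics is the gradient
flow of the infinite-volume free energy. They prove regularity for the
Fokker--Planck--Kolmogorov hierarchy, deduce an Evolution Variational
Inequality (EVI), and obtain uniqueness last. We give a short proof of their
result, under the same assumptions, by proving uniqueness first.

Uniqueness follows from Bochner's formula applied one site at a time, and it
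forces every sequence of approximate solutions to converge. This identifies
the diffusion with the limit of the variational scheme. It also lets the
finite-dimensional EVI pass to infinite volume by lower semi-continuity, which
gives exponential convergence at high temperature in positive curvature.
Regularity of the local densities is proved separately and is used nowhere
else.
\end{abstract}

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, the
\emph{Fokker--Planck equation} has been understood as the \emph{gradient flow}
of a free energy in Wasserstein space. Herry and Lebl\'e \cite{HL} extended
this picture to \emph{infinite systems of interacting spins}, for which both
the free energy and the distance are measured per unit volume. The purpose of
this paper is to give a simpler proof of their result. No statement from
\cite{HL} is used.

\subsection{General setting}

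Let $M$ be a smooth, compact, connected Riemannian manifold without boundary,
and let $\omega=e^{-U}\vol$ be a probability measure on $M$, with $U$ smooth.
A \emph{spin measure} is a probability measure on the compact space
$\Conf:=M^{\Zd}$. It is \emph{stationary} if it is invariant under the shifts
$(\theta_ux)_i:=x_{i+u}$, and $\Ps$ is the set of stationary spin measures.
We write $P[f]$ for $\int f\dd P$, and $\D$ for the smooth functions of
finitely many spins.

\paragraph{The interactions.}
Fix $\beta>0$, a symmetric potential $\Psi\in C^3(M\times M)$, and real
couplings with
\[
J_{ij}=J_{ji}=J_{0,j-i},\qquad \|J\|_{\ell^1}:=\sum_{j\in\Zd}|J_{0j}|<\infty .
\]
The energy in the box $\Lan:=\{-n,\dots,n\}^d$ is
$H_n(x):=\sum_{i,j\in\Lan}J_{ij}\Psi(x_i,x_j)$. The Langevin generator acts on
$\varphi\in\D$ by
\begin{equation}\label{eq:L}
L\varphi:=\sum_{i\in\Zd}\Big(\Delta_i\varphi-\big(\nabla U(x_i)+b_i\big)\cdot\nabla_i\varphi\Big),
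\qquad b_i(x):=2\beta\sum_{j\in\Zd}J_{ij}\,\partial_1\Psi(x_i,x_j),
\end{equation}
where $\partial_1$ is the gradient in the first variable. The function
$L\varphi$ is continuous on $\Conf$, and $L$ commutes with shifts. Finally,
let $\kappa\in\R$ be such that $\Ric_M+\nabla^2U\ge\kappa$, and set
\begin{equation}\label{eq:K}
K:=\kappa-2\beta\|J\|_{\ell^1}\|\nabla^2\Psi\|_\infty .
\end{equation}
Hessians are measured in operator norm throughout.

\begin{remark}[Normalization]
We take $b_i=\lim_n\beta\nabla_iH_n$, as the gradient flow interpretation
requires. The factor $2$ arises because $H_n$ counts ordered pairs; it is
omitted in the drift displayed in \cite{HL}. The constant \eqref{eq:K} is that
of \cite[Lem.~2.13, Thm.~2.14]{HL}. In the EVI as stated there,
$\|\Psi\|_\infty$ appears in place of $\|\nabla^2\Psi\|_\infty$, which we read
as a misprint.
\end{remark}

\subsection{Summary of the results}

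The free energy $\F$ and the specific Wasserstein distance $\W$ are defined in
Section~\ref{sec:specific}. Each item below refers to its precise statement.

\begin{maintheorem}
From every spin measure $P_0$ starts exactly one solution $(P_t)_{t\ge0}$ of
the Fokker--Planck--Kolmogorov equation $\partial_tP_t=L^*P_t$
(Proposition~\ref{prop:unique} and Theorem~\ref{th:diffusion}). Moreover:
\begin{enumerate}
\item The diffusion with generator $L$ and initial law $P_0$ exists, and its
law at time $t$ is $P_t$ (Theorem~\ref{th:diffusion}).
\item If $P_0\in\Ps$ and $\F(P_0)<\infty$, the variational scheme of
\cite{HL} converges to $(P_t)$ (Theorem~\ref{th:jko}).
\item For $t>0$, the local densities of $P_t$ exist, are $C^{1,2}$, and solve
the equation in the strong sense (Theorem~\ref{th:reg}).
\item If $P_0\in\Ps$, then $(P_t)$ stays in $\Ps$ and satisfies the EVI with
constant $K$ for $\F$ and $\W$ (Theorem~\ref{th:evi}). The free energy is
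non-increasing. If $K>0$, it has a unique minimizer, to which $P_t$ converges
exponentially fast in distance and in free energy
(Corollary~\ref{cor:long}).
\end{enumerate}
\end{maintheorem}

\paragraph{Comments on the proof.}
The difficulty is that the marginal of $P_t$ in a box solves no closed
equation. In \cite{HL}, the Wasserstein distance is differentiated along these
marginals. This requires their regularity, a bound on their Fisher
information, and Kantorovich potentials. Our argument avoids this computation.
\begin{enumerate}
\item We test an arbitrary solution against the finite-volume semigroup. A
gradient bound in $\ell^1(\Zd)$ shows that the boundary error vanishes. This
gives uniqueness, and then convergence of all approximate solutions.
\item We run the closed finite-volume dynamics and make it stationary. This is
an approximate solution, so it converges weakly to $P_t$. Weak convergence
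does not imply convergence for $\W$ or of $\F$. However, in the integrated
EVI all the terms at time $t$ are on the smaller side, so lower
semi-continuity is enough.
\item The variational scheme is another approximate solution. Checking this
needs no optimal maps and no discussion of the cut locus.
\end{enumerate}
The external inputs are classical, and are stated in
Appendix~\ref{app}.

\paragraph{Comments on the statement.}
Uniqueness holds here without any assumption of stationarity or of finite free
energy. We obtain the diffusion as a limit \emph{in law} of finite-volume
diffusions. The pathwise convergence under a particular coupling, which is an
intermediate step in \cite[Sec.~5]{HL}, is neither needed nor reproved.

\subsection{Connection with the literature}

\paragraph{The work of Herry and Lebl\'e.}
The theorem, the variational scheme and its stationarization step are due to
\cite{HL}, and we know of no other proof of the full result. Our
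Lemma~\ref{lem:stat} is a variant of their lemma on stationarization.
Section~\ref{sec:reg} is a condensed version of their bootstrap, which itself
goes back to \cite{JKO}. Our contribution is the reorganization described
above, which is built from the following known ideas.

\paragraph{Uniqueness and infinite-volume dynamics.}
Testing against solutions of an approximate adjoint equation is the
``approximative Holmgren method'' of Bogachev, Da Prato, R\"ockner and
Shaposhnikov \cite{BDRS}, who work on $\R^\infty$. Lemma~\ref{lem:grad} is a
\emph{finite speed of propagation} estimate, of a kind long used for lattice
dynamics; see \cite[Chap.~I]{Liggett} and \cite{HS,GZ,XZ}. For finite-range
interactions, uniqueness is also stated in \cite{LWW}, with a proof that is
questioned in \cite{HL}. The construction of diffusions through tightness and
martingale problems is standard \cite{EK}.

\paragraph{Gradient flows.}
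Passing to the limit in an integrated EVI is a familiar technique. It is used
in \cite{ASZ} for log-concave measures and in \cite{CDP} for mean-field
limits. For non-interacting stationary point processes, \cite{EHJM} derives an
EVI per unit volume from inequalities in boxes. Lemma~\ref{lem:EL} is the
Euler--Lagrange estimate of \cite{JKO}. We prove it in the manner of the
\emph{flow interchange} technique \cite{MMS}, using a deformation of geodesics
taken from \cite[Sec.~2]{DS}.

\section{Setting and preliminaries}

Constants $C$ depend only on the model, and constants $C_\varphi$ also on a
test function $\varphi$. Spin measures carry the weak topology, for which
$\Ps$ is compact.

\subsection{The finite-volume dynamics}

On $M^\Lan$, let $V_n:=\sum_{i\in\Lan}U(x_i)+\beta H_n$ and
$L_n:=\Delta-\nabla V_n\cdot\nabla$, and let $S^n_t:=e^{tL_n}$. The Hessian of
the energy is
\begin{equation}\label{eq:hess}
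\nabla^2H_n(v,w)=\sum_{i,j\in\Lan}J_{ij}\,\nabla^2\Psi\big((v_i,v_j),(w_i,w_j)\big).
\end{equation}
Hence $\|\nabla^2H_n\|_\infty\le2\|J\|_{\ell^1}\|\nabla^2\Psi\|_\infty$, and
\begin{equation}\label{eq:curv}
\Ric+\nabla^2V_n\ge K\quad\text{on }M^\Lan,\text{ for every }n.
\end{equation}
The operators $L$ and $L_n$ differ only through the couplings that leave
$\Lan$. For $f\in C^2(M^\Lan)$,
\begin{equation}\label{eq:LLn}
\|Lf-L_nf\|_\infty\le C\sum_{i\in\Lan}\tau_n(i)\|\nabla_if\|_\infty,
\qquad \tau_n(i):=\sum_{j\notin\Lan}|J_{ij}|.
\end{equation}
We have $\tau_n(i)\le\|J\|_{\ell^1}$, and $\tau_n(i)\to0$ for each $i$.
Moreover, by dominated convergence,
\[
\delta_n:=\frac1n+\frac1{|\Lan|}\sum_{i\in\Lan}\tau_n(i)
=\frac1n+\sum_{k\in\Zd}|J_{0k}|\,\frac{|\Lan\setminus(\Lan-k)|}{|\Lan|}\longrightarrow0 .
\]

\subsection{Free energy and Wasserstein distance}\label{sec:specific}

For probability measures on $M^\Lan$, let $\E_n$ be the entropy relative to
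$\omega^{\otimes\Lan}$, let $\F_n(\mu):=\E_n(\mu)+\beta\mu[H_n]$, and let
$\W_n$ be the $2$-Wasserstein distance of the product metric. Up to an additive
constant, $\F_n$ is the entropy relative to the normalized measure
$e^{-V_n}\vol$. Applied to spin measures, these quantities refer to the
marginals in $\Lan$. For $P,Q\in\Ps$, set
\begin{equation}\label{eq:specific}
\E(P):=\lim_n\frac{\E_n(P)}{|\Lan|},\qquad
\W^2(P,Q):=\lim_n\frac{\W_n^2(P,Q)}{|\Lan|},\qquad
\F(P):=\lim_n\frac{\F_n(P)}{|\Lan|}.
\end{equation}

\begin{lemma}\label{lem:lsc}
These limits exist, and the first two equal the corresponding suprema over
$n$. The functionals $\E$, $\F$ and $(P,Q)\mapsto\W(P,Q)$ are weakly lower
semi-continuous.
\end{lemma}

\begin{proof}
As functions of a finite set of sites, the entropy and the squared distance
are non-negative, shift-invariant, and super-additive over disjoint sets.
Packing a large box with translates of $\Lan$ shows that each lower limit is at
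least the $n$-th term. So the limits are suprema of lower semi-continuous
functions. Next, the function $\mathsf e(x):=\sum_jJ_{0j}\Psi(x_0,x_j)$ is
continuous, and
\begin{equation}\label{eq:energy}
\Big\|H_n-\sum_{u\in\Lan}\mathsf e\circ\theta_u\Big\|_\infty\le C\delta_n|\Lan| .
\end{equation}
Therefore $\F(P)=\E(P)+\beta P[\mathsf e]$.
\end{proof}

\subsection{Stationarization}

Let $\mu$ be a probability measure on $M^\Lan$. Tile $\Zd$ by the translates
of $\Lan$ along $(2n+1)\Zd$, and let $\tilde\mu$ be the law of independent
samples of $\mu$ placed on the tiles. Since $\tilde\mu$ is periodic,
\[
\Stat_n\mu[f]:=\frac1{|\Lan|}\sum_{u\in\Lan}\tilde\mu[f\circ\theta_u]
\]
defines a stationary spin measure. If $\varphi\in\D$ depends on the spins in
$\La_\ell$ and $n>\ell$, we set
\[
\varphi_n:=\frac1{|\Lan|}\sum_{u\in\La_{n-\ell}}\varphi\circ\theta_u ,
\]
which is a function on $M^\Lan$. Each site is involved in at most $|\La_\ell|$
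terms of this sum, and $|\La_{n-\ell}|/|\Lan|\ge1-d\ell/n$. Hence
\begin{equation}\label{eq:phin}
\|\nabla_i\varphi_n\|_\infty+\|\nabla^2\varphi_n\|_\infty\le\frac{C_\varphi}{|\Lan|},
\qquad
\big|P[\varphi_n]-P[\varphi]\big|\le\frac{C_\varphi}n\quad\text{for }P\in\Ps .
\end{equation}

\begin{lemma}\label{lem:stat}
For all probability measures $\mu,\nu$ on $M^\Lan$,
\begin{gather}
\big|\Stat_n\mu[\varphi]-\mu[\varphi_n]\big|\le\frac{C_\varphi}n,\qquad
\big|\Stat_n\mu[L\varphi]-\mu[L_n\varphi_n]\big|\le C_\varphi\delta_n,\label{eq:stat1}\\
\E(\Stat_n\mu)\le\frac{\E_n(\mu)}{|\Lan|},\quad
\F(\Stat_n\mu)\le\frac{\F_n(\mu)}{|\Lan|}+C\delta_n,\quad
\W^2(\Stat_n\mu,\Stat_n\nu)\le\frac{\W_n^2(\mu,\nu)}{|\Lan|}.\label{eq:stat2}
\end{gather}
\end{lemma}

\begin{proof}
Discarding the shifts $u\notin\La_{n-\ell}$ changes $\Stat_n\mu[\varphi]$ into
$\mu[\varphi_n]$, and $\Stat_n\mu[L\varphi]$ into $\tilde\mu[L\varphi_n]$, with
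errors at most $C_\varphi/n$. By \eqref{eq:LLn} and \eqref{eq:phin},
$\|L\varphi_n-L_n\varphi_n\|_\infty\le C_\varphi\delta_n$. This proves
\eqref{eq:stat1}.

A box $\La_m$ meets at most $|\La_{m+2n}|/|\Lan|$ tiles of any shifted tiling.
Relative entropy is convex, additive on products, and decreases under taking
marginals, so
\[
\E_m(\Stat_n\mu)\le\frac{|\La_{m+2n}|}{|\Lan|}\,\E_n(\mu).
\]
The same bound holds for the squared distances: use independent optimal
couplings of $\mu$ and $\nu$ on the tiles, and a common random shift. Divide by
$|\La_m|$ and let $m\to\infty$. The bound on $\F$ follows from that on $\E$
and from \eqref{eq:energy}.
\end{proof}

\section{The Fokker--Planck--Kolmogorov equation in infinite volume}

\subsection{Formulations}

A \emph{solution} is a weakly continuous curve $(P_t)_{t\ge0}$ of spin measures
such that
\begin{equation}\label{eq:dual}\tag{Dual}
P_t[\varphi]=P_0[\varphi]+\int_0^tP_s[L\varphi]\dd s
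\qquad\text{for all }\varphi\in\D,\ t\ge0 .
\end{equation}
For every finite $\La\subset\Zd$ and $f\in C^{1,2}([s,t]\times M^\La)$, a
solution satisfies
\begin{equation}\label{eq:dualt}
P_t[f_t]-P_s[f_s]=\int_s^tP_r[\partial_rf_r+Lf_r]\dd r .
\end{equation}
Indeed, this is the product rule when $f_r(x)=a(r)\varphi(x)$, and such
functions span a dense subspace.

In \cite{HL}, curves are only assumed measurable, and the equation is
integrated against test functions with compact support in time. Taking products
$a(r)\varphi(x)$, with $\varphi$ in a countable dense family, shows that such a
curve is a solution in our sense after modification on a null set of times.

Suppose that the marginals of $P_t$ have densities $p_\La(t)$ with respect to
$\omega^{\otimes\La}$. The \emph{weak} formulation is \eqref{eq:dualt} written
in terms of these densities. The \emph{strong} formulation is
\begin{equation}\label{eq:strong}\tag{Strong}
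\partial_tp_\La=\dv_U\big(\nabla p_\La+p_\La\,\mathbb E_{P_t}[(b_i)_{i\in\La}\mid x_\La]\big)
\qquad\text{on }(0,\infty)\times M^\La,
\end{equation}
together with $P_t\to P_0$ as $t\to0$. Here
$\dv_Uv:=\dv v-\sum_{i\in\La}\nabla U(x_i)\cdot v_i$. Integration by parts
turns \eqref{eq:strong} into \eqref{eq:dual}, so the uniqueness result below
covers all three formulations.

\subsection{Uniqueness and stability}

\begin{lemma}[Gradient bound]\label{lem:grad}
There is a matrix $A=(A_{ij})_{i,j\in\Zd}$ with non-negative entries, bounded
on $\ell^1(\Zd)$, such that for all $n$, all smooth $\varphi$ on $M^\Lan$, and
all $t\ge0$,
\[
\|\nabla_iS^n_t\varphi\|_\infty\le\sum_j(e^{tA})_{ij}\|\nabla_j\varphi\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $u:=S_t^n\varphi$, which is regular enough for the following computation by
Fact~\ref{fact:schauder}. Fix $i\in\Lan$. Apply Bochner's formula in the $i$-th
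factor, and note that $\Delta_j$ commutes with $\nabla_i$ for $j\ne i$. This
gives
\[
\tfrac12(\partial_t-L_n)|\nabla_iu|^2
=-|\nabla\nabla_iu|^2-(\Ric_M+\nabla^2U)(\nabla_iu,\nabla_iu)
-\beta\nabla^2H_n(\nabla_iu,\nabla u).
\]
By \eqref{eq:hess}, the right-hand side is at most
$|\nabla_iu|\sum_jA_{ij}|\nabla_ju|$, where
$A_{ij}:=C(\mathbf 1_{i=j}+|J_{ij}|)$. Put $a_i(t):=\|\nabla_iu(t)\|_\infty$,
which vanishes for $i\notin\Lan$. The maximum principle yields, for
$\varepsilon>0$,
\[
a_i(t)^2\le y(t):=\varepsilon+a_i(0)^2+2\int_0^ta_i(s)\,(Aa(s))_i\dd s .
\]
Thus $(\sqrt y)'\le(Aa)_i$. Letting $\varepsilon\to0$, we get
$a(t)\le a(0)+\int_0^tAa(s)\dd s$ componentwise. Iterating this inequality gives
$a(t)\le e^{tA}a(0)$.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Every solution satisfies $P_t[\varphi]=\lim_nP_0[S^n_t\varphi]$ for
$\varphi\in\D$. In particular, it is determined by $P_0$.
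\end{proposition}

\begin{proof}
Let $a:=(\|\nabla_j\varphi\|_\infty)_j$, and take $n$ so large that $\varphi$ is
a function on $M^\Lan$. Use $f_r:=S^n_{t-r}\varphi$ in \eqref{eq:dualt}. Since
$\partial_rf_r+Lf_r=(L-L_n)f_r$, \eqref{eq:LLn} and Lemma~\ref{lem:grad} give
\[
\big|P_t[\varphi]-P_0[S^n_t\varphi]\big|\le Ct\sum_{i\in\Zd}\tau_n(i)\,(e^{tA}a)_i .
\]
The sequence $e^{tA}a$ is summable and does not depend on $n$. So the
right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{corollary}[Approximate solutions converge]\label{cor:stab}
Let $P_0$ be a spin measure, and let $(Q^m_t)_{t\ge0}$, $m\ge1$, be measurable
curves of spin measures. Assume that, for all $\varphi\in\D$ and $T>0$,
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\ \sup_{t\le T}\Big|Q^m_t[\varphi]-P_0[\varphi]-\int_0^tQ^m_s[L\varphi]\dd s\Big|=0 .
\end{equation}
Then the solution $(P_t)$ starting from $P_0$ exists, and $Q^m_t\to P_t$ weakly,
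locally uniformly in $t$.
\end{corollary}

\begin{proof}
On $[0,T]$, the function $t\mapsto Q^m_t[\varphi]$ is within $o(1)$ of a
$\|L\varphi\|_\infty$-Lipschitz function. Apply the Arzel\`a--Ascoli theorem and
a diagonal argument over a countable subset of $\D$ that is dense in
$C(\Conf)$. Every subsequence then has a further subsequence converging locally
uniformly to a weakly continuous curve of spin measures. The limit satisfies
\eqref{eq:dual} because $L\varphi$ is continuous, and it is unique by
Proposition~\ref{prop:unique}.
\end{proof}

\subsection{The Evolution Variational Inequality}

Write $I(t):=\int_0^te^{Kr}\dd r$.

\begin{theorem}[EVI]\label{th:evi}
The solution starting from $P_0\in\Ps$ exists and stays in $\Ps$. For all
$R\in\Ps$ with $\F(R)<\infty$ and all $0\le s<t$,
\begin{equation}\label{eq:evi}
\frac{e^{K(t-s)}}2\W^2(P_t,R)+I(t-s)\F(P_t)\le\frac12\W^2(P_s,R)+I(t-s)\F(R).
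\end{equation}
Any two solutions in $\Ps$ satisfy $\W(P_t,P'_t)\le e^{-Kt}\W(P_0,P'_0)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Approximation.}
Let $\mu^n_t:=(P_0)_{|\Lan}S^n_t$ be the finite-volume evolution, and let
$Q^n_t:=\Stat_n\mu^n_t$. We have
\[
\mu^n_t[\varphi_n]=P_0[\varphi_n]+\int_0^t\mu^n_s[L_n\varphi_n]\dd s .
\]
By \eqref{eq:phin} and \eqref{eq:stat1}, the supremum in \eqref{eq:approx} is at
most $C_\varphi(1+T)\delta_n$. So the solution exists and $Q^n_t\to P_t$ weakly.
In particular $P_t\in\Ps$. The same two estimates show that
$R^n:=\Stat_n(R_{|\Lan})\to R$ weakly.

\smallskip
\emph{Step 2. Passing to the limit.}
Since a solution can be restarted at time $s$, we may take $s=0$. By
\eqref{eq:curv}, Fact~\ref{fact:evi} applies on $M^\Lan$ and gives
\[
\frac{e^{Kt}}2\W_n^2(\mu^n_t,R)+I(t)\F_n(\mu^n_t)\le\frac12\W_n^2(P_0,R)+I(t)\F_n(R).
\]
Divide by $|\Lan|$. The right-hand side converges to that of \eqref{eq:evi}, by
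definition. By \eqref{eq:stat2}, the left-hand side is at least
\[
\frac{e^{Kt}}2\W^2(Q^n_t,R^n)+I(t)\big(\F(Q^n_t)-C\delta_n\big).
\]
Step 1 and Lemma~\ref{lem:lsc} now give \eqref{eq:evi}. The contraction estimate
of Fact~\ref{fact:evi} passes to the limit in the same way.
\end{proof}

\begin{corollary}[Differential form and long-time behavior]\label{cor:long}
Let $(P_t)$ be a solution in $\Ps$.
\begin{enumerate}
\item The free energy $\F(P_t)$ is finite for $t>0$, and non-increasing on
$[0,\infty)$.
\item If $\F(P_0)<\infty$, the curve is locally absolutely continuous for $\W$
on $[0,\infty)$. For every $R\in\Ps$ and almost every $t$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\W^2(P_t,R)+\frac K2\W^2(P_t,R)+\F(P_t)\le\F(R).
\]
\item If $K>0$, then $\F$ has a unique minimizer $P^*$ on $\Ps$, and
\[
\W(P_t,P^*)\le e^{-Kt}\W(P_0,P^*),\qquad
\F(P_t)-\F(P^*)\le\frac{K}{2(e^{Kt}-1)}\W^2(P_0,P^*).
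\]
\end{enumerate}
\end{corollary}

\begin{proof}
1. The distance $\W$ is bounded, so \eqref{eq:evi} with
$R=\omega^{\otimes\Zd}$ gives finiteness. If $\F(P_s)<\infty$, the choice
$R=P_s$ gives, for $s<t\le T$ and a constant $C_T>0$,
\begin{equation}\label{eq:ac}
0\le\W^2(P_s,P_t)\le C_T\,(t-s)\big(\F(P_s)-\F(P_t)\big).
\end{equation}
This proves monotonicity.

2. Consider disjoint intervals $(s_k,t_k)\subset[0,T]$ of total length $\eta$.
By \eqref{eq:ac} and the Cauchy--Schwarz inequality,
$\sum_k\W(P_{s_k},P_{t_k})\le(C_T\eta(\F(P_0)-\inf\F))^{1/2}$. This is absolute
continuity. At a point $s$ where $\W^2(P_\cdot,R)$ is differentiable, subtract
$\frac12\W^2(P_s,R)$ in \eqref{eq:evi}, divide by $t-s$, and let
$t\downarrow s$, using the lower semi-continuity of $\F$.

3. A minimizer $P^*$ exists by compactness and Lemma~\ref{lem:lsc}. By
\eqref{eq:ac}, the solution starting from any minimizer is constant. The
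contraction estimate then gives the first inequality, and the uniqueness of
$P^*$. The second inequality is \eqref{eq:evi} with $s=0$ and $R=P^*$.
\end{proof}

\subsection{Regularity of solutions}\label{sec:reg}

\begin{theorem}[Regularity]\label{th:reg}
Every solution has local densities $p_\La\in C^{1,2}((0,\infty)\times M^\La)$,
and they satisfy \eqref{eq:strong}. If $P_0$ has local densities, then
$p_\La(t)\to p_\La(0)$ in $L^1$ as $t\to0$.
\end{theorem}

The last assertion gives $P_t[f]\to P_0[f]$ for every bounded measurable local
$f$. This requires $P_0$ to have local densities, since $P_t$ has them.

\begin{proof}
Let $q_\La(t)$ be the marginal of $P_t$ on $M^\La$. Let $Z_\La(t)$ be the
vector-valued measure on $M^\La$ whose $i$-th component is the marginal of
$(\nabla U(x_i)+b_i)P_t$. We identify measures with their densities relative to
the volume, when these exist. Equation \eqref{eq:dual} reads, in the sense of
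distributions,
\begin{equation}\label{eq:q}
\partial_tq_\La=\Delta q_\La+\dv Z_\La,\qquad\text{with }|Z_\La|\le C|\La|^{1/2}q_\La .
\end{equation}
Let $G_t:=e^{t\Delta}$ on $M^\La$. Using $f_\sigma=G_{t-\sigma}\varphi$ in
\eqref{eq:dualt} gives Duhamel's formula
\begin{equation}\label{eq:duh}
q_\La(t)=G_{t-s}q_\La(s)+\int_s^tG_{t-\sigma}\dv Z_\La(\sigma)\dd\sigma .
\end{equation}

Say that $q_\La$ or $Z_\La$ is \emph{controlled} in a space $E$ if its
$E$-norm is bounded on each compact subset of $(0,\infty)$, by a constant that
depends on $\La$ only through $|\La|$. Take $t-s$ small and fixed in
\eqref{eq:duh}. The first term is then bounded in every $C^k$, because
$q_\La(s)$ is a probability measure. So for any Sobolev space $E'$ we have the
following rule:
\begin{quote}
$(\ast)$\quad If $Z_\La$ is controlled in $E$, and
$\|G_t\dv\|_{E\to E'}\lesssim t^{-7/8}$ for $t\le1$, then $q_\La$ is controlled
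in $E'$.
\end{quote}
All the operator bounds below come from Fact~\ref{fact:heat}, with
$m:=\dim M^\La$.

\smallskip
\emph{Step 1. Integrability.}
For $r>1$ close to $1$, finite measures embed in $H^{-1/2,r}$. Hence $G_t\dv$
maps them to $L^r$ with norm $O(t^{-3/4})$. It also maps $L^r$ to $L^{r'}$ with
norm $O(t^{-3/4})$ whenever $0\le1/r-1/r'\le1/(2m)$. By the bound in
\eqref{eq:q}, $Z_\La$ is controlled in $L^r$ as soon as $q_\La$ is. Finitely
many applications of $(\ast)$ therefore control $q_\La$ in any given $L^r$,
$r<\infty$.

\smallskip
\emph{Step 2. Derivatives.}
Now that densities exist, we can write
\begin{multline}\label{eq:Z}
Z_{\La,i}(x)=\Big(\nabla U(x_i)+2\beta\sum_{j\in\La}J_{ij}\partial_1\Psi(x_i,x_j)\Big)q_\La(x)\\
+2\beta\sum_{j\notin\La}J_{ij}\int_M\partial_1\Psi(x_i,y)\,q_{\La\cup\{j\}}(x,y)\dd\vol(y).
\end{multline}
Multiplication by the $C^2$ field $\partial_1\Psi$ and integration in $y$ are
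bounded operations on $L^r$ and on $H^{2,r}$. By interpolation, they are bounded
on $H^{a,r}$ for $0\le a\le2$. Since $J$ is summable, if all the $q_\La$ are
controlled in such a space $H^{a,r}$, then so are all the $Z_\La$. By $(\ast)$,
all the $q_\La$ are then controlled in $H^{a+3/4,r}$. Taking successively
$a=0,\frac34,\frac32$, we reach $H^{9/4,r}$ for every $1<r<\infty$.

\smallskip
\emph{Step 3. Time regularity.}
For $r>4m$, the space $H^{9/4,r}$ embeds compactly in $C^2$. The weakly
continuous curve $q_\La$ is thus continuous from $(0,\infty)$ to $C^2$. The
series \eqref{eq:Z} converges in $C^1$, locally uniformly in time, so $Z_\La$ is
continuous with values in $C^1$. Hence the right-hand side of the equation in
\eqref{eq:q} is a continuous function, and the equation holds classically. For
$p_\La=e^{\sum_{i\in\La}U(x_i)}q_\La$, it is \eqref{eq:strong}.

Finally, \eqref{eq:duh} with $s=0$ and the first bound of Step 1 give
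$\|q_\La(t)-G_tq_\La(0)\|_{L^1}=O(t^{1/4})$. If $q_\La(0)\in L^1$, then
$G_tq_\La(0)\to q_\La(0)$ in $L^1$, which proves the last assertion.
\end{proof}

\section{Construction of the gradient flow}

\subsection{The variational scheme}

Let $P_0\in\Ps$ have finite free energy, or equivalently finite specific
entropy. For each step size $h>0$, choose $n=n(h)$ in such a way that
$nh\to\infty$ as $h\to0$. The choice made in \cite{HL} has this property. Set
$P^0:=P_0$ and, for $k\ge1$,
\begin{equation}\label{eq:scheme}
\mu^k:=\operatorname*{arg\,min}_{\mu}\Big(\frac12\W_n^2(P^{k-1},\mu)+h\F_n(\mu)\Big),
\qquad P^k:=\Stat_n\mu^k .
\end{equation}
The minimum is over probability measures on $M^\Lan$. It is attained by
compactness and lower semi-continuity, and the minimizer is unique by strict
convexity. Define $P^{(h)}_t:=P^k$ for $t\in[kh,(k+1)h)$, and
$w_k^2:=\W_n^2(P^{k-1},\mu^k)/|\Lan|$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
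For all $k\ge1$,
\[
\E(P^k)+\frac1{4h}\sum_{j=1}^kw_j^2\le\E(P_0)+Ckh .
\]
\end{lemma}

\begin{proof}
The function $\beta H_n$ is $B|\Lan|^{1/2}$-Lipschitz, with
$B:=2\beta\|J\|_{\ell^1}\|\partial_1\Psi\|_\infty$. Comparing $\mu^k$ with the
marginal of $P^{k-1}$ in \eqref{eq:scheme} thus gives
\[
\frac{w_k^2}{2h}+\frac{\E_n(\mu^k)}{|\Lan|}\le\frac{\E_n(P^{k-1})}{|\Lan|}+Bw_k .
\]
The entropy term on the left is at least $\E(P^k)$, by \eqref{eq:stat2}. The one
on the right is at most $\E(P^{k-1})$, by Lemma~\ref{lem:lsc}. Use
$Bw_k\le w_k^2/(4h)+B^2h$ and sum.
\end{proof}

\subsection{The Euler--Lagrange estimate}

\begin{lemma}\label{lem:EL}
For every smooth function $f$ on $M^\Lan$,
\[
\big|\mu^k[f]-P^{k-1}[f]-h\mu^k[L_nf]\big|\le\frac12\|\nabla^2f\|_\infty\,\W_n^2(P^{k-1},\mu^k).
\]
\end{lemma}

\begin{proof}
Let $\lambda:=\|\nabla^2f\|_\infty$. Let $\Phi_\tau$ be the flow of $\nabla f$,
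and let $\mu_\tau$ be the image of $\mu^k$ under $\Phi_\tau$. The divergence of
$\nabla f$ with respect to $e^{-V_n}\vol$ is $L_nf$. The change of variables
formula therefore gives
\begin{equation}\label{eq:var1}
\F_n(\mu_\tau)=\F_n(\mu^k)-\int_0^\tau\mu^k[(L_nf)\circ\Phi_s]\dd s
=\F_n(\mu^k)-\tau\mu^k[L_nf]+o(\tau).
\end{equation}

Given $x,y\in M^\Lan$, let $\gamma\colon[0,1]\to M^\Lan$ be any minimizing
geodesic from $y$ to $x$. The curve $s\mapsto\Phi_{s\tau}(\gamma(s))$ joins $y$
to $\Phi_\tau(x)$. By the first variation formula for its energy, and then
Taylor's formula for $f\circ\gamma$, we have for $\tau>0$
\begin{align*}
\tfrac12\dist^2(\Phi_\tau(x),y)-\tfrac12\dist^2(x,y)
&\le\tau\,(f\circ\gamma)'(1)+O(\tau^2)\\
&\le\tau\Big(f(x)-f(y)+\tfrac\lambda2\dist^2(x,y)\Big)+O(\tau^2).
\end{align*}
The error is uniform in $x$ and $y$, by compactness. Integrate against an
optimal coupling of $\mu^k$ and $P^{k-1}_{|\Lan}$, and add $h$ times
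\eqref{eq:var1}. The minimality of $\mu^k$ gives
\[
0\le\tau\Big(\mu^k[f]-P^{k-1}[f]+\tfrac\lambda2\W_n^2(P^{k-1},\mu^k)-h\mu^k[L_nf]\Big)+o(\tau).
\]
Divide by $\tau$, let $\tau\downarrow0$, and repeat the argument with $-f$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{theorem}\label{th:jko}
As $h\to0$, $P^{(h)}_t$ converges weakly, locally uniformly in $t$, to the
solution $P_t$ starting from $P_0$. The local densities converge weakly in
$L^1(M^\La)$ for each $t$, and weakly in $L^1([0,T]\times M^\La)$ for each $T$.
\end{theorem}

\begin{proof}
Let $\varphi\in\D$, and apply Lemma~\ref{lem:EL} to $f=\varphi_n$. By
\eqref{eq:phin} and \eqref{eq:stat1},
\[
\big|P^k[\varphi]-P^{k-1}[\varphi]-hP^k[L\varphi]\big|\le C_\varphi\Big(w_k^2+\frac1n+h\delta_n\Big).
\]
Sum over $k\le t/h$ and use Lemma~\ref{lem:apriori}. The sum of the terms
$hP^k[L\varphi]$ differs from $\int_0^tP^{(h)}_s[L\varphi]\dd s$ by at most
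$3h\|L\varphi\|_\infty$. Hence, for $t\le T$,
\[
\Big|P^{(h)}_t[\varphi]-P_0[\varphi]-\int_0^tP^{(h)}_s[L\varphi]\dd s\Big|
\le C_\varphi\Big(h\big(1+\E(P_0)+T\big)+\frac T{nh}+T\delta_n\Big).
\]
The right-hand side tends to $0$, and Corollary~\ref{cor:stab} gives the first
assertion.

By Lemmas~\ref{lem:lsc} and~\ref{lem:apriori}, the entropy of $P^{(h)}_t$ in a
fixed box is bounded, uniformly in $h$ and $t\le T$. The local densities are
thus uniformly integrable, and by the Dunford--Pettis theorem they converge
weakly in $L^1(M^\La)$ for each $t$. Dominated convergence in $t$ gives the last
assertion.
\end{proof}

\section{The infinite-volume diffusion}

A \emph{diffusion with generator $L$} is a continuous process $X$ in $\Conf$
such that $\varphi(X_t)-\int_0^tL\varphi(X_s)\dd s$ is a martingale for every
$\varphi\in\D$. Given a spin measure $P_0$, let $X^n$ be the process with
initial law $P_0$ whose spins in $\Lan$ follow the diffusion generated by $L_n$,
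the other spins being frozen.

\begin{theorem}\label{th:diffusion}
For every spin measure $P_0$, there is a diffusion $X$ with generator $L$ and
initial law $P_0$. It is unique in law, and $X^n\to X$ in law. The laws of the
$X_t$ form the solution of \eqref{eq:dual} starting from $P_0$.
\end{theorem}

\begin{proof}
Let $\varphi\in\D$. For large $n$, the process
$\varphi(X^n_t)-\int_0^tL_n\varphi(X^n_s)\dd s$ is a continuous martingale with
bracket $2\int_0^t|\nabla\varphi|^2(X^n_s)\dd s$. Moreover
$L_n\varphi\to L\varphi$ uniformly, by \eqref{eq:LLn}. The
Burkholder--Davis--Gundy inequality gives
\[
\mathbb E\,|\varphi(X^n_t)-\varphi(X^n_s)|^4\le C_\varphi|t-s|^2\qquad\text{for }|t-s|\le1 .
\]
Apply this, at each site, to the coordinates of a smooth embedding of $M$ in a
Euclidean space. By Kolmogorov's criterion, each spin is tight in
$C(\R_+,M)$. So $(X^n)$ is tight in the countable product $C(\R_+,\Conf)$.

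Let $X$ be a limit point. For $s<t$ and any bounded continuous function $g$ of
the path up to time $s$, we have
\[
\mathbb E\Big[\Big(\varphi(X_t)-\varphi(X_s)-\int_s^tL\varphi(X_r)\dd r\Big)g(X)\Big]=0,
\]
because the same identity holds for $X^n$ and $L_n$. Hence $X$ is a diffusion
with generator $L$.

Taking expectations shows that the time marginals of any such diffusion satisfy
\eqref{eq:dual}. By Proposition~\ref{prop:unique}, they are determined by the
initial law. Fact~\ref{fact:mp} gives uniqueness in law, and so the whole
sequence converges.
\end{proof}

This completes the proof of the main theorem. In particular, for $P_0\in\Ps$ of
finite free energy, Theorems~\ref{th:jko} and~\ref{th:diffusion} show that the
trajectory of the gradient flow is the law of the Langevin dynamics.

\appendix
\section{Classical results used in the proofs}\label{app}

Let $N$ be a smooth, compact, connected Riemannian manifold of dimension $m$,
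without boundary. For $V\in C^3(N)$, let $S_t$ be the Markov semigroup generated
by $\Delta-\nabla V\cdot\nabla$.

\begin{fact}[Schauder theory, {\cite[Chap.~IV]{LSU}}]\label{fact:schauder}
If $\varphi$ is smooth, then $S_t\varphi$ and $\nabla S_t\varphi$ are of class
$C^{1,2}$ on $[0,\infty)\times N$.
\end{fact}

\begin{fact}[Finite-dimensional EVI]\label{fact:evi}
Assume that $\Ric+\nabla^2V\ge K$. Let $F$ be the entropy relative to the
normalized measure $e^{-V}\vol$, and let $W$ be the $2$-Wasserstein distance.
For all probability measures $\mu,\nu$ on $N$ and all $t>0$,
\[
\frac{e^{Kt}}2W^2(\mu S_t,\nu)+I(t)F(\mu S_t)\le\frac12W^2(\mu,\nu)+I(t)F(\nu),
\qquad W(\mu S_t,\nu S_t)\le e^{-Kt}W(\mu,\nu).
\]
\end{fact}

See \cite{DS,Erbar} for the heat flow. The weighted case follows from
\cite[Thm.~4.9]{Sturm} and \cite[Thm.~5.1]{AGS}. The integrated form and the
contraction estimate are \cite[Prop.~3.1]{DS}.

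\begin{fact}[Heat semigroup, {\cite[Chap.~13, \S6 and Chap.~15, \S1]{Taylor}}]\label{fact:heat}
For $a\in\R$ and $1<r<\infty$, let $H^{a,r}:=(1-\Delta)^{-a/2}L^r(N)$. These
spaces form a complex interpolation scale in $a$, and are the usual Sobolev
spaces for $a\in\mathbb N$. The dual of $H^{a,r}$ is $H^{-a,r/(r-1)}$. The
divergence maps vector fields in $H^{a,r}$ boundedly to $H^{a-1,r}$. The space
$H^{a,r}$ embeds compactly in $C^k$ when $a-m/r>k$. For $a\le a'$,
$1<r\le r'<\infty$ and $0<t\le1$,
\[
\|e^{t\Delta}\|_{H^{a,r}\to H^{a',r'}}\le C(N,a,a',r,r')\;
t^{-\frac{a'-a}2-\frac m2\left(\frac1r-\frac1{r'}\right)} .
\]
\end{fact}

\begin{fact}[Martingale problems, {\cite[Chap.~4, Thm.~4.2]{EK}}]\label{fact:mp}
Consider a martingale problem on a separable metric space, with bounded
measurable test functions and generator values. Suppose that any two solutions
with the same initial law have the same law at each fixed time. Then they have
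the same finite-dimensional distributions.
\end{fact}

\end{document}
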